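\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osum}{\oplus^{\ell_\infty}}

\begin{document}

\title[Almost $M$-ideals in real JB$^*$-triples]{Almost $M$-ideals in real JB$^*$-triples:\\ the sharp constant $\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher, Neal, Peralta and Su proved that the $M$-ideals of a real JB$^*$-triple are its closed triple ideals. We prove an optimal stable form of their theorem. If a closed subspace satisfies the two-ball intersection property up to a factor $\kappa<\sqrt2$, and $\kappa$ is the least such factor, then the subspace lies at gap exactly $(\kappa-1)/(3-\kappa)$ from a unique closed triple ideal. The constant $\sqrt2$ cannot be increased in any noncommutative C$^*$-algebra. In particular, semi-$M$-ideals of real JB$^*$-triples are triple ideals. We also find the optimal bound for the distance from an almost $M$-projection to an $M$-projection, and we prove a noncommutative Amir--Cambern theorem: real JB$^*$-triples at Banach--Mazur distance less than $\sqrt2$ have isomorphic ideal lattices, and C$^*$-algebras at such a distance have homeomorphic primitive spectra. Here too $\sqrt2$ is optimal.
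\end{abstract}

\maketitle

\section{Introduction}

Alfsen and Effros \cite{AE} introduced $M$-ideals in order to speak of ideals in a Banach space which carries no product. It is natural to ask how much of the norm is needed to recognize an algebraic ideal, and how accurately the norm has to be known. This note answers these questions for real JB$^*$-triples. We start with the definitions.\smallskip

Let $X$ be a non-zero real Banach space with closed unit ball $\B_X$. A projection $P$ on $X$ is an \emph{$M$-projection} when $\|x\|=\max\{\|Px\|,\|x-Px\|\}$ for every $x$, and its range is then an \emph{$M$-summand}. A closed subspace $M$ is an \emph{$M$-ideal} when its bipolar $M^{\circ\circ}$ is an $M$-summand of $X^{**}$. For an arbitrary closed subspace $M$ we define the \emph{two-ball constant}
\begin{equation}\label{eq kappa}
\kappa(M)=\sup_{x\in\B_X,\ y\in\B_M}\ \inf_{z\in M}\ \max\{\|x+y-z\|,\|x-y-z\|\}\in[1,2].
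\end{equation}
The subspaces with $\kappa(M)=1$ are those with the two-ball property, also called \emph{semi-$M$-ideals} \cite[\S6]{Lima}. Every $M$-ideal is a semi-$M$-ideal. The converse fails already in $\ell_1^3$, and three balls are needed to characterize $M$-ideals in general \cite[\S I.2]{HWW}. We compare closed subspaces by means of the one-sided and two-sided \emph{gaps}
$$\vartheta(M,J)=\sup_{y\in\B_M}\dist(y,J),\qquad \theta(M,J)=\max\{\vartheta(M,J),\vartheta(J,M)\}\in[0,1].$$

The $M$-ideals were identified with the closed ideals by Smith and Ward for C$^*$-algebras \cite{SW}, by Pay\'a, P\'erez and Rodr\'iguez-Palacios for JB$^*$-algebras \cite{PPR}, and by Horn, Barton and Timoney for complex JB$^*$-triples \cite{Horn,BT}. The real case was settled by Blecher, Neal, Peralta and Su \cite[Theorems 5.1 and 5.2]{BNPS}: the $M$-summands of a real JBW$^*$-triple are its weak$^*$-closed triple ideals, and the $M$-ideals of a real JB$^*$-triple are its closed triple ideals. Their work is the starting point of this note. The same authors later treated real operator algebras \cite{BNPS2}. For some classical spaces, the two-ball property is studied in \cite[\S7]{Lima}.\smallskip

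All these results are isometric. The isomorphic theory goes back to Amir \cite{Amir} and Cambern \cite{Cam67}, who showed that two $C(K)$-spaces at Banach--Mazur distance less than $2$ come from homeomorphic compacta. Cambern \cite{Cam76} obtained the same conclusion, with the bound $\sqrt2$, for functions with values in a finite-dimensional Hilbert space. The noncommutative results that we know of concern small perturbations. Phillips \cite{Phillips} matched the ideals of C$^*$-algebras which are close in the Kadison--Kastler metric. Ricard and Roydor \cite{RR} proved that von Neumann algebras and separable nuclear C$^*$-algebras are determined up to $^*$-isomorphism at completely bounded distance less than $1+4\cdot10^{-6}$ and $1+3\cdot10^{-19}$, respectively, and that no such statement holds for all C$^*$-algebras. Roydor \cite{Roydor} studied von Neumann algebras whose ordinary Banach--Mazur distance is close to $1$.\smallskip

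The proof in \cite{BNPS} uses an exact $M$-projection in two ways: it splits faces of the unit ball of the predual, and it commutes with inner derivations. A subspace with $\kappa(M)>1$ comes with no projection, and it need not be invariant under inner derivations. We therefore follow a different route. We study the set of tripotents on which some element of the unit ball of the subspace peaks. A parallelogram-type inequality for the distance to a Peirce-$0$ subspace (Proposition~\ref{p parallelogram}) shows that this set is open and closed among all tripotents when $\kappa<\sqrt2$. A maximal member of the set then produces the ideal.\smallskip

Our main result (Theorems~\ref{t main dual} and~\ref{t main}) says that, if $M$ is a closed subspace of a real JB$^*$-triple and $\kappa(M)<\sqrt2$, then there is a unique closed triple ideal $J$ with $\theta(M,J)<1$, and
$$\theta(M,J)=\frac{\kappa(M)-1}{3-\kappa(M)}.$$
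The case $\kappa(M)=1$ contains the theorems of \cite{BNPS}, with the two-ball property in place of the $M$-ideal property (Corollary~\ref{c semi}). Every noncommutative C$^*$-algebra has a subspace with $\kappa(M)=\sqrt2$ at gap $1$ from all ideals (Proposition~\ref{p sharp}), so the range of the theorem is the largest possible. We deduce an optimal stability theorem for $M$-projections (Theorem~\ref{t projections}) and an Amir--Cambern theorem with the optimal constant $\sqrt2$ (Theorem~\ref{t AC} and Corollary~\ref{c prim}). As far as we know, the results for constants greater than $1$ are new even for complex C$^*$-algebras. From \cite{BNPS} we use only the easy implication, that ideals are $M$-ideals, and the idea of working with exponentials of inner derivations.

\section{Preliminaries}

A (complex) \emph{JB$^*$-triple} \cite{Kaup} is a complex Banach space $\E$ with a continuous product $\{\cdot,\cdot,\cdot\}$, symmetric and linear in the outer variables and conjugate linear in the middle one, with the following properties. The \emph{Jordan identity}
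$$\{a,b,\{x,y,z\}\}=\{\{a,b,x\},y,z\}-\{x,\{b,a,y\},z\}+\{x,y,\{a,b,z\}\}$$
holds; each $L(a,a)$ is hermitian with non-negative spectrum; and $\|\{a,a,a\}\|=\|a\|^3$. Here $L(a,b)x=\{a,b,x\}$. We also write $Q(a)x=\{a,x,a\}$. One always has $\|\{x,y,z\}\|\le\|x\|\|y\|\|z\|$ \cite{FR86}.\smallskip

A \emph{real JB$^*$-triple} is a closed real subtriple $E$ of a complex one. Its complexification $\E$ is a JB$^*$-triple, and $E$ is the fixed point space of an isometric conjugation $\tau$ of $\E$ which preserves triple products \cite{IKR}. Complex JB$^*$-triples, real and complex C$^*$-algebras, real TROs, real JB$^*$-algebras and JB-algebras are all examples. A \emph{real JBW$^*$-triple} is a real JB$^*$-triple $W$ with a predual $W_*$. Its product is separately weak$^*$-continuous \cite{MP}, and the bidual of a real JB$^*$-triple is a real JBW$^*$-triple \cite[Lemma 4.2]{IKR}. The operators $\delta(a,b)=L(a,b)-L(b,a)$ are derivations, so $e^{s\delta(a,b)}$ is an isometric triple automorphism for each $s\in\R$.\smallskip

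A \emph{triple ideal} of $E$ is a norm-closed subspace $J$ with $\{E,E,J\}+\{E,J,E\}\subseteq J$. Triple ideals are $M$-ideals, and weak$^*$-closed triple ideals of real JBW$^*$-triples are $M$-summands \cite[Remark 2.1]{BNPS}. If $E$ happens to be complex, every such $J$ is a complex subspace: each $x\in J$ is of the form $\{y,y,y\}$ with $y\in J$, and $ix=\{iy,y,y\}$. In a C$^*$-algebra the triple ideals are thus the closed two-sided ideals.\smallskip

Let $e$ be a \emph{tripotent}, that is, $\{e,e,e\}=e$. Then $E=E_2(e)\oplus E_1(e)\oplus E_0(e)$, where $E_j(e)$ is the eigenspace of $L(e,e)$ for the eigenvalue $j/2$. The corresponding projections $P_j(e)$ are contractive \cite[Corollary 1.2]{FR85}, and $P_0(e)=\Id-2L(e,e)+Q(e)^2$. When $e$ is understood we write $x_j=P_j(e)x$. The \emph{Peirce rules} are
$$\{E_i(e),E_j(e),E_k(e)\}\subseteq E_{i-j+k}(e),\qquad \{E_2(e),E_0(e),E\}=\{E_0(e),E_2(e),E\}=\{0\},$$
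with $E_j(e)=\{0\}$ for $j\notin\{0,1,2\}$. The space $E_2(e)$ is a (real) JB$^*$-algebra with unit $e$, product $a\circ b=\{a,e,b\}$ and involution $a^*=Q(e)a$. The contractive projections onto its self-adjoint and skew parts are $P^{\pm1}(e)=\frac12(P_2(e)\pm Q(e))$. We also use the standard algebraic fact (see \cite[\S5]{Loos75} and \cite[\S8]{Loos77}) that $\pi(a)=2L(a,e)|_{E_1(e)}$ defines a unital Jordan homomorphism from $E_2(e)$ into the operators on $E_1(e)$, and that
\begin{equation}\label{eq rep}
2\{a,b,c\}=\pi(a)\pi(b^*)c\qquad(a,b\in E_2(e),\ c\in E_1(e)).
\end{equation}

\subsection{Orthogonality and spectral tripotents}

We write $x\perp y$ when $L(x,y)=0$. This relation is symmetric and is equivalent to $\{x,x,y\}=0$ \cite[Lemma 1]{BFGMP}. It implies $\|x+y\|=\max\{\|x\|,\|y\|\}$ \cite[Lemma 1.3]{FR85}. For tripotents, $v\le u$ means that $u-v$ is a tripotent orthogonal to $v$. In that case $E_0(u)\subseteq E_0(v)$.\smallskip

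An element $z$ of a real JBW$^*$-triple $W$ is a positive element of a commutative algebra, namely the weak$^*$-closed subtriple which it generates. So $f(z)$ is defined for every bounded real Borel function $f$ on $[0,\|z\|]$ with $f(0)=0$. For continuous $f$, the element $f(z)$ is a norm limit of odd polynomials in $z$. If $a\perp b$, then $f(a+b)=f(a)+f(b)$ and the two summands are orthogonal. For $\lambda\ge0$ we put
$$e_\lambda(z)=\chi_{(\lambda,\infty)}(z),\qquad r(z)=e_0(z).$$
These are tripotents, $e_\lambda(z)\le r(z)$, and $e_\lambda(z)\neq0$ when $\lambda<\|z\|$. If $\|z\|\le1$, $0\le\lambda<1$ and $e=e_\lambda(z)$, then
\begin{equation}\label{eq spectral}
P_1(e)z=0,\qquad\|P_2(e)z-e\|\le1-\lambda,\qquad\|P_0(e)z\|\le\lambda .
\end{equation}
Moreover $z=\int_0^{\|z\|}e_\lambda(z)\,d\lambda$ for every $z$, with Riemann sums converging in norm.

\begin{lemma}\label{l path}
Let $(z_t)_{t\in[0,1]}$ be a norm-continuous path in $W$. Suppose that $Q(z_t)w_t=z_t$ for some elements $w_t$ with $\sup_t\|w_t\|<\infty$. Then $t\mapsto r(z_t)$ is norm-continuous.
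\end{lemma}

\begin{proof}
Fix $\lambda>0$ with $\lambda\sup_t\|w_t\|<1$. Put $v=\chi_{(0,\lambda]}(z_t)$ and $z'=P_2(v)z_t$, so that $\|z'\|\le\lambda$ and $z_t-z'\in W_0(v)$. Applying $P_2(v)$ to $Q(z_t)w_t=z_t$ gives $z'=Q(z')P_2(v)w_t$. Hence $\|z'\|\le\lambda\|w_t\|\|z'\|$, so $z'=0$ and $v=0$. It follows that $r(z_t)=f(z_t)$ for the fixed continuous function $f(s)=\min\{s/\lambda,1\}$. Now approximate $f$ uniformly by odd polynomials.
\end{proof}

\subsection{Bergman operators and M\"obius transformations}

Let $\E$ be a complex JB$^*$-triple and let $\|b\|<1$. The \emph{Bergman operator} $B(b,b)=\Id-2L(b,b)+Q(b)^2$ has its spectrum in $(0,\infty)$. Put $B_b=B(b,b)^{1/2}$. The \emph{M\"obius transformation}
$$g_b(x)=b+B_b(\Id+L(x,b))^{-1}x$$
is a bijection of the open unit ball of $\E$, with inverse $g_{-b}$ (see \cite{Kaup} and \cite[\S3.2]{Chu}). The identity $L(x,b)Q(x)=Q(x)L(b,x)$ and the Neumann series give
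\begin{equation}\label{eq symmetry}
(\Id+L(x,b))^{-1}x=x-Q(x)(\Id+L(b,x))^{-1}b\qquad(\|x\|\|b\|<1).
\end{equation}
We also need the identity
\begin{equation}\label{eq structural}
\{Tx,y,Tz\}=T\{x,Ty,z\}\qquad\text{for }T=B(b,b)^s,\ s\in\R .
\end{equation}
For $s=1$ this is \cite[JP26]{Loos75}. The general case is also known, and can be seen as follows. Let $H=\log B(b,b)$. On the space of bounded maps $\mu:\E^3\to\E$ which are linear in the outer variables and conjugate linear in the middle one, put
$$(\Delta\mu)(x,y,z)=\mu(Hx,y,z)-\mu(x,Hy,z)+\mu(x,y,Hz)-H\mu(x,y,z).$$
This operator has real spectrum, being a sum of commuting operators with real spectra. If $\mu$ is the triple product, then \eqref{eq structural} says that $e^{s\Delta}\mu=\mu$. The entire function $(e^\zeta-1)/\zeta$ has no real zeros, so $e^\Delta\mu=\mu$ forces $\Delta\mu=0$.

\subsection{The two-ball constant and the gap}

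The next two lemmas hold in all real Banach spaces. For a weak$^*$-closed subspace $N$ of a dual space $W$, we write $N_\circ$ for its annihilator in $W_*$. Then $\dist(x,N)=\sup\{m(x):m\in\B_{N_\circ}\}$. By weak$^*$-compactness this distance is attained, and so is the infimum in \eqref{eq kappa}.

\begin{lemma}\label{l bidual}
For closed subspaces $M,J$ of a Banach space $X$ we have $\kappa(M^{\circ\circ})=\kappa(M)$ and $\vartheta(M^{\circ\circ},J^{\circ\circ})=\vartheta(M,J)$.
\end{lemma}

\begin{proof}
The infimum in \eqref{eq kappa} is the distance in $X\osum X$ from $(x+y,x-y)$ to $\{(z,z):z\in M\}$. By the Hahn--Banach theorem, $\kappa(M)$ is therefore the supremum of
$$\|\phi+\psi\|+\|(\phi-\psi)|_M\|$$
over all $\phi,\psi\in X^*$ with $\phi+\psi\in M^\circ$ and $\|\phi\|+\|\psi\|\le1$. Similarly, $\vartheta(M,J)=\sup\{\|\phi|_M\|:\phi\in\B_{J^\circ}\}$. Computing distances in $X^{**}$ by means of the predual $X^*$ gives the same expressions for the bipolars, because $\|\phi|_M\|=\|\phi|_{M^{\circ\circ}}\|$ for $\phi\in X^*$.
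\end{proof}

\begin{lemma}\label{l graph}
Let $N$ be a closed subspace of $X=I\osum I'$.
\begin{enumerate}[$(a)$]
\item We have $\theta(N,I)<1$ if and only if $N=\{a+Sa:a\in I\}$ for a linear map $S:I\to I'$ with $\sigma=\|S\|<1$. In this case
$$\theta(N,I)=\sigma\quad\text{and}\quad\kappa(N)=\frac{1+3\sigma}{1+\sigma}.$$
\item If $\theta(N,I)<1$ and $I_1$ is an $M$-summand with $\vartheta(N,I_1)<1$, then $I\subseteq I_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the $M$-projection onto $I$.

$(a)$ If $\theta=\theta(N,I)<1$, then $\|y-\Pi y\|\le\theta\|y\|$ for $y\in N$, so $\Pi$ is isometric on $N$. The closed subspace $\Pi N$ of $I$ satisfies $\vartheta(I,\Pi N)\le\theta<1$, and Riesz's lemma gives $\Pi N=I$. Thus $N$ is the graph of a map of norm at most $\theta$. Conversely, on such a graph we have $\|a+Sa\|=\|a\|$ and $\dist(a,N)\le\|Sa\|=\dist(a+Sa,I)$, whence $\theta(N,I)=\sigma$.

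Put $\lambda=2\sigma/(1+\sigma)$. Given $x=a+a'\in\B_X$ and $y\in\B_N$, take $z=(1-\lambda)(a+Sa)$. The two components of $x\pm y-z$ have norms at most $1+\lambda$ and $1+(2-\lambda)\sigma=1+\lambda$. So $\kappa(N)\le1+\lambda$, and equality is trivial if $S=0$. Otherwise take a unit vector $b\in I$ with $s=\|Sb\|>0$, and put $x=-b+s^{-1}Sb$ and $y=b+Sb$. Suppose that $z=c+Sc$, with $c\in I$, satisfies $\|x\pm y-z\|\le k$. The $I$-component of $x-y-z$ gives $\|2b+c\|\le k$. The $I'$-component of $x+y-z$ is $(s^{-1}+3)Sb-S(2b+c)$. Hence $1+3s\le(1+\sigma)k$, and we let $s\to\sigma$.

$(b)$ The $M$-projection $\Pi_1$ onto $I_1$ commutes with $\Pi$ \cite[Theorem I.1.10]{HWW}. For $a\in I\cap\ker\Pi_1$ and $y=a+Sa$ we have
$$\|y\|=\|a\|=\|\Pi(\Id-\Pi_1)y\|\le\dist(y,I_1)\le\vartheta(N,I_1)\|y\|.$$
So $a=0$, and $(\Id-\Pi_1)\Pi=0$.
\end{proof}

Combining the two lemmas, we see that a closed subspace $M$ and $M$-ideals $J,J_1$ always satisfy
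\begin{align}
\theta(M,J)<1\ &\Longrightarrow\ \kappa(M)=\frac{1+3\theta(M,J)}{1+\theta(M,J)},\label{eq formula}\\
\theta(M,J)<1\text{ and }\vartheta(M,J_1)<1\ &\Longrightarrow\ J\subseteq J_1.\label{eq inclusion}
\end{align}
In particular, at most one $M$-ideal lies at gap less than $1$ from $M$.

\section{M\"obius transformations in connection with Peirce decompositions}

For a tripotent $e$ in a real or complex JB$^*$-triple $E$ we consider the seminorm
$$|x|_e=\dist(x,E_0(e)).$$
If $e\ne0$, then $|e|_e=1$. In a C$^*$-algebra, Parrott's theorem \cite{Parrott} computes $|x|_e$ as the larger of a row norm and a column norm. Rows and columns are not available in general, and the following Jordan version of Parrott's criterion takes their place.

\begin{lemma}\label{l Parrott}
Let $e$ be a tripotent in a complex JB$^*$-triple $\E$, and let $x\in\E$. Then $|x|_e<1$ if and only if $\|x_2\|<1$ and $\|B_{x_2}^{-1}x_1\|<1$.
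\end{lemma}

\begin{proof}
Let $b\in\E_2(e)$ with $\|b\|<1$. By the Peirce rules, $B(b,b)$ commutes with the Peirce projections, equals $\Id-2L(b,b)$ on $\E_1(e)$, and is the identity on $\E_0(e)$. So $B_b$ also commutes with these projections and fixes $\E_0(e)$. Let $\|z\|<1$. We have $P_2(e)L(z,b)=L(z_2,b)P_2(e)$, and therefore $P_2(e)g_b(z)=g_b(z_2)$. If $z_2=0$, then $L(z,b)z=Q(z_1)b\in\E_0(e)$. Since $L(z,b)$ vanishes on $\E_0(e)$, we get in this case
\begin{equation}\label{eq Mobius}
g_b(z)=b+B_bz_1+\big(z_0-Q(z_1)b\big).
\end{equation}

Suppose that $|x|_e<1$. After changing $x_0$ we may assume that $\|x\|<1$. Put $b=x_2$ and $z=g_{-b}(x)$. Then $z_2=g_{-b}(b)=0$, and \eqref{eq Mobius} gives $\|B_b^{-1}x_1\|=\|z_1\|<1$. Conversely, if $b=x_2$ and $z=B_b^{-1}x_1$ lie in the open unit ball, then so does $g_b(z)$, and $g_b(z)\in x+\E_0(e)$ by \eqref{eq Mobius}.
\end{proof}

Let $V$ be a complex JB$^*$-triple. By \cite[Proposition 4]{FR85}, the extreme points $\psi$ of $\B_{V^*}$ correspond bijectively to the minimal tripotents $f$ of $V^{**}$, that is, to the non-zero tripotents with $Q(f)V^{**}=\mathbb Cf$. The correspondence is given by $Q(f)x=\overline{\psi(x)}f$ for $x\in V^{**}$.

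\begin{lemma}\label{l atoms}
Let $T$ be a bounded invertible linear operator on $V$ such that $\{Tx,y,Tz\}=T\{x,Ty,z\}$ for all $x,y,z$. Let $\psi$ and $f$ be as above. Then $\psi T$ is a positive multiple of an extreme point of $\B_{V^*}$, and $\|\psi T\|^2=\psi((T^2)^{**}f)$.
\end{lemma}

\begin{proof}
We write $T$ for $T^{**}$. It satisfies the same identity, by separate weak$^*$-continuity. The element $h=Tf$ is non-zero, and
$$Q(h)x=TQ(f)Tx=\overline{\psi(Tx)}\,h\qquad(x\in V^{**}).$$
For $x=h$ this exhibits $\overline{\psi(Th)}$ as an eigenvalue of $L(h,h)$ of modulus $\|h\|^2$. Hence $\psi(T^2f)=\|h\|^2$. The same formula now shows that $h/\|h\|$ is a minimal tripotent, and that the associated extreme point is $\psi T/\|h\|$.
\end{proof}

The constant $\sqrt2$ in our results comes from the next inequality.

\begin{proposition}\label{p parallelogram}
Let $e$ be a non-zero tripotent in a real or complex JB$^*$-triple $E$. Then
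$$1+|x|_e^2\le\max\{|e+x|_e^2,\ |e-x|_e^2\}\qquad(x\in E).$$
\end{proposition}

\begin{proof}
In the real case, averaging with $\tau$ shows that $|\cdot|_e$ does not change when we pass to the complexification. So we assume that $E$ is complex. Take $t>0$ with $t|e\pm x|_e<1$. Then $t<1$. Put
$$y=tx,\qquad b_\pm=te\pm y_2,\qquad b=(1-t^2)^{-1/2}y_2 .$$
By Lemma~\ref{l Parrott}, $\|b_\pm\|<1$ and $\|B_{b_\pm}^{-1}y_1\|<1$.

By the Shirshov--Cohn theorem for JB$^*$-algebras \cite{Wright}, the JB$^*$-subalgebra of $E_2(e)$ generated by $e$ and $y_2$ embeds isometrically in a C$^*$-algebra with unit $e$. There
$$t^2+\|y_2\|^2=\|t^2e+y_2^*y_2\|=\tfrac12\|b_+^*b_++b_-^*b_-\|<1,$$
and so $\|b\|<1$.

We claim that $\|B_b^{-1}y_1\|<(1-t^2)^{1/2}$. We may assume that the JB$^*$-triple $V=E_1(e)$ is non-zero, and we restrict all operators to $V$. On this space
$$\tfrac12\big(B(b_+,b_+)+B(b_-,b_-)\big)=(1-t^2)\Id-2L(y_2,y_2)=(1-t^2)B(b,b).$$
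By \eqref{eq structural} and Lemma~\ref{l atoms}, every positive multiple $\psi$ of an extreme point of $\B_{V^*}$ therefore satisfies
\begin{equation}\label{eq average}
\tfrac12\big(\|\psi B_{b_+}\|^2+\|\psi B_{b_-}\|^2\big)=(1-t^2)\|\psi B_b\|^2 .
\end{equation}
Choose an extreme point $\varphi$ of $\B_{V^*}$ with $\varphi(B_b^{-1}y_1)=\|B_b^{-1}y_1\|$. By Lemma~\ref{l atoms} again, \eqref{eq average} applies to $\psi=\varphi B_b^{-1}$. For both signs,
$$\|B_b^{-1}y_1\|=\psi(y_1)\le\|\psi B_{b_\pm}\|\,\|B_{b_\pm}^{-1}y_1\|<\|\psi B_{b_\pm}\|.$$
Squaring and averaging proves the claim, since $\|\psi B_b\|=1$.

Lemma~\ref{l Parrott}, applied to $(1-t^2)^{-1/2}y$, now gives $|y|_e^2<1-t^2$. This says that $1+|x|_e^2<t^{-2}$, and the result follows on letting $t^{-1}$ decrease to $\max_\pm|e\pm x|_e$.
\end{proof}

We shall need one more decomposition, which is a Jordan form of the Schur complement.

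\begin{lemma}\label{l Schur}
Let $u$ be a tripotent in a real JB$^*$-triple $E$, and let $\|x\|<1$. Working in $E_2(u)$, put $w(x)=((u+x_2)^{-1})^*$. Set
$$D(x)=x_0-Q(x_1)w(x)\in E_0(u),\qquad z(x)=u+x-D(x).$$
Then $\|D(x)\|\le1$, $\|z(x)\|\le2$ and $Q(z(x))w(x)=z(x)$.
\end{lemma}

\begin{proof}
Write $w=w(x)$ and $b=u+x_2$. On $E_2(u)$ the operator $L(u,x)$ is Jordan multiplication by $x_2^*$. Hence $(\Id+L(u,x))^{-1}u=\sum_{n\geq0}(-x_2^*)^n=w$. By \eqref{eq symmetry} and the Peirce rules,
$$D(x)=P_0(u)\big(x-Q(x)w\big)=P_0(u)(\Id+L(x,u))^{-1}x=\lim_{t\uparrow1}P_0(u)g_{tu}(x),$$
where $g_{tu}$ acts in the complexification. So $\|D(x)\|\le1$. Since $u\perp D(x)$, also $\|z(x)\|\le\|x\|+\|u-D(x)\|\le2$.

We have $z(x)=b+x_1+Q(x_1)w$, and the last summand is orthogonal to $w$. Moreover $Q(b)w=b$, and \eqref{eq rep} gives $2\{b,w,x_1\}=\pi(b)\pi(b^{-1})x_1=x_1$, because $b^{-1}$ is a power series in $x_2$. Thus
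$$Q(z(x))w=Q(b)w+2\{b,w,x_1\}+Q(x_1)w=z(x).\qedhere$$
\end{proof}

\section{Peak tripotents of a subspace with small two-ball constant}\label{s peak}

Throughout this section $W$ is a real JBW$^*$-triple and $N$ is a weak$^*$-closed subspace with
$$K=\kappa(N)<\sqrt2 .$$
We write $q(x)=\dist(x,N)$ and $\beta=(K-1)/2$. Note that $\beta<1/3$. The hypothesis means that
\begin{equation}\label{eq twoball}
\text{for all }x\in\B_W,\ y\in\B_N\text{ there is }x'\in x+N\text{ with }\|x'\pm y\|\le K.
\end{equation}
Such an $x'$ has norm at most $K$. We shall twice use the following consequence of summing a geometric series. If $Y$ is a closed subspace, $0\le c<1$, and $\B_W\subseteq\alpha\B_Y+c\B_W+N$, then
\begin{equation}\label{eq iteration}
\text{for each }x\in W\text{ there is }d\in Y\cap(x+N)\text{ with }\|d\|\le\frac{\alpha}{1-c}\|x\|.
\end{equation}

We say that $y\in\B_W$ \emph{peaks on} a tripotent $u$ if $y-u\in W_0(u)$. Let $\U_N$ be the set of tripotents on which some element of $\B_N$ peaks. It contains $0$. It is also \emph{hereditary}: if $v\le u\in\U_N$, then $v\in\U_N$.

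\begin{proposition}\label{p lifting}
There is $\varepsilon\in(0,1)$ with the following property. If $a\in\B_W$ peaks on $u$ and $\|a-y\|\le\varepsilon$ for some $y\in\B_N$, then $u\in\U_N$.
\end{proposition}

\begin{proof}
Choose $\gamma>0$ with $K+2\gamma<\sqrt2$, and put
$$c=\big((K+2\gamma)^2-1\big)^{1/2}<1,\qquad C=\frac{K+c}{1-c},\qquad\varepsilon=\frac\gamma C\le\gamma .$$
Let $a,u,y$ be as in the statement, with $u\ne0$, and put $e=e_{1-\gamma}(a)$. Then $e=u+e_{1-\gamma}(a-u)\ge u$. By \eqref{eq spectral}, $|y-e|_e\le\varepsilon+\gamma\le2\gamma$.

Given $x\in\B_W$, take $x'$ as in \eqref{eq twoball}. Then $|x'\pm e|_e\le K+2\gamma$, and Proposition~\ref{p parallelogram} gives $|x'|_e\le c$. Since $W_0(e)$ is weak$^*$-closed and $\|x'\|\le K$, we conclude that
$$\B_W\subseteq(K+c)\B_{W_0(e)}+c\B_W+N.$$
By \eqref{eq iteration} there is $d\in W_0(e)$ with $a-y-d\in N$ and $\|d\|\le C\varepsilon=\gamma$. The element
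$$y'=a-d=P_2(e)a+\big(P_0(e)a-d\big)$$
belongs to $N$. Its two summands are orthogonal, and by \eqref{eq spectral} both have norm at most $1$. So $y'\in\B_N$. Finally $d\in W_0(e)\subseteq W_0(u)$, so $y'$ peaks on $u$.
\end{proof}

We keep this $\varepsilon$ for the rest of the section.

\begin{corollary}\label{c clopen}
The following statements hold.
\begin{enumerate}[$(a)$]
\item If $y\in\B_N$, then $e_{1-\varepsilon}(y)\in\U_N$.
\item A norm-continuous path of tripotents which meets $\U_N$ is contained in $\U_N$.
\item $\U_N$ has a maximal element. Every maximal element $u$ of $\U_N$ satisfies $N\cap W_0(u)=\{0\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
$(a)$ Apply Proposition~\ref{p lifting} to $u=e_{1-\varepsilon}(y)$ and $a=u+P_0(u)y$, using \eqref{eq spectral}.

$(b)$ Suppose that $y\in\B_N$ peaks on $v$, and let $u$ be any tripotent. The formula for $P_0$ gives $\|P_0(u)-P_0(v)\|\le8\|u-v\|$. Thus $a=u+P_0(u)y\in\B_W$ is within $9\|u-v\|$ of $y=v+P_0(v)y$. So $u\in\U_N$ as soon as $\|u-v\|\le\varepsilon/9$.

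$(c)$ Let $(u_i)$ be a chain in $\U_N$. The sets $\B_N\cap(u_i+W_0(u_i))$ are non-empty, weak$^*$-compact and nested. An element $y$ of their intersection peaks on $\chi_{\{1\}}(y)$, and $\chi_{\{1\}}(y)=u_i+\chi_{\{1\}}(y-u_i)\ge u_i$ for every $i$. Hence Zorn's lemma applies.

Let $u$ be maximal, let $y\in\B_N$ peak on $u$, and suppose that $0\ne n\in N\cap W_0(u)$. Choose $t\in\R$ with $\|y-u+tn\|=1$. Then $y+tn\in\B_N$. By $(a)$, the tripotent
$$e_{1-\varepsilon}(y+tn)=u+e_{1-\varepsilon}(y-u+tn)$$
lies in $\U_N$. It is strictly larger than $u$, a contradiction.
\end{proof}

Part $(b)$ allows us to use variational arguments inside $\U_N$. They lead to estimates which no longer involve $\varepsilon$.

\begin{proposition}\label{p beta}
We have $q(v)\le\beta$ for every $v\in\U_N$. Consequently, if $(z_t)$ is a path as in Lemma~\ref{l path} with $z_0\in\U_N$, then $q(z_t)\le\beta\|z_t\|$ for all $t$.
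\end{proposition}

\begin{proof}
Fix $m\in N_\circ$ of norm one, and put $\alpha=\sup\{m(v):v\in\U_N\}$. We must show that $\alpha\le\beta$. Given $\eta>0$, choose $v\in\U_N$ with $m(v)\ge\alpha-\eta^2$.

Let $k\in\B_W$ and $\delta=\delta(k,v)$, so that $\|\delta\|\le2$. By Corollary~\ref{c clopen}$(b)$, $e^{s\delta}v\in\U_N$ for all $s\in\R$. As the maps $e^{s\delta}$ are isometries, Taylor's formula gives $\|e^{s\delta}v-v-s\delta v\|\le2s^2$. Taking $s=\pm\eta$, we obtain $|m(\delta v)|\le3\eta$. Now
$$\delta(k,v)v=2P^{-1}(v)k+\tfrac12P_1(v)k.$$
Letting $k$ run through the unit balls of the ranges of these two projections, we get $\|mP^{-1}(v)\|\le3\eta/2$ and $\|mP_1(v)\|\le6\eta$. So the functionals $\phi=mP^1(v)$ and $\psi=mP_0(v)$ satisfy
$$\|m-\phi-\psi\|\le8\eta,\qquad\|\phi\|+\|\psi\|\le1 .$$
The second inequality holds because $P^1(v)a+P_0(v)b\in\B_W$ for all $a,b\in\B_W$.

Let $y\in\B_N$ peak on $v$. Then $\phi(y)=m(v)$ and $\psi(y)=m(y-v)=-m(v)$. Take $x\in\B_W$ with $m(x)=1$, and $x'$ as in \eqref{eq twoball}. Then $m(x')=1$, and
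$$K\ge\phi(x'+y)+\psi(x'-y)=(\phi+\psi)(x')+2m(v)\ge1-8K\eta+2\alpha-2\eta^2 .$$
Letting $\eta\to0$ gives $\alpha\le\beta$.

For the last statement, Lemma~\ref{l path} and Corollary~\ref{c clopen}$(b)$ show that $r(z_t)\in\U_N$. By heredity, $e_\lambda(z_t)\in\U_N$ for all $\lambda\ge0$. Now use $z_t=\int_0^{\|z_t\|}e_\lambda(z_t)\,d\lambda$.
\end{proof}

\begin{proposition}\label{p complement}
Let $u$ be a maximal element of $\U_N$. Then $W=N\oplus W_0(u)$, and
$$q(d)\ge(1-2\beta)\|d\|\qquad(d\in W_0(u)).$$
In particular, $d=0$ is the only element of $W_0(u)$ with $q(d)\le\beta\|d\|$.
\end{proposition}

\begin{proof}
Let $\|x\|<1$. In the notation of Lemma~\ref{l Schur}, the path $t\mapsto z(tx)$, $t\in[0,1]$, starts at $u$, and $\|w(tx)\|\le(1-\|x\|)^{-1}$. Proposition~\ref{p beta} gives $q(z(x))\le2\beta$, and likewise $q(z(-x))\le2\beta$. Since
$$x=\tfrac12\big(D(x)-D(-x)\big)+\tfrac12\big(z(x)-z(-x)\big),$$
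the weak$^*$-closed set $\B_{W_0(u)}+2\beta\B_W+N$ contains $x$. It therefore contains $\B_W$. By \eqref{eq iteration}, each $x\in W$ is congruent modulo $N$ to some $d\in W_0(u)$ with $(1-2\beta)\|d\|\le\|x\|$. By Corollary~\ref{c clopen}$(c)$, this $d$ depends only on the coset $x+N$. Taking the infimum over the coset proves the inequality. The last assertion follows from $\beta<1-2\beta$.
\end{proof}

\begin{proposition}\label{p ideals}
Let $u$ be a maximal element of $\U_N$. Then $I=W_2(u)\oplus W_1(u)$ and $I'=W_0(u)$ are orthogonal weak$^*$-closed triple ideals, and $W=I\osum I'$.
\end{proposition}

\begin{proof}
Let $x\in W_1(u)$ and put $z_t=u+tx+t^2Q(x)u$ for $t\ge0$. The element $Q(x)u$ lies in $W_0(u)$, so
$$Q(z_t)u=u+2t\{u,u,x\}+t^2Q(x)u=z_t .$$
Proposition~\ref{p beta}, applied on bounded intervals, gives $q(z_t)\le\beta\|z_t\|$ for all $t\geq0$. Dividing by $t^2$ and letting $t\to\infty$, we get $q(Q(x)u)\le\beta\|Q(x)u\|$. By Proposition~\ref{p complement}, $Q(x)u=0$. Polarization yields
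\begin{equation}\label{eq vanishing}
\{W_1(u),u,W_1(u)\}=\{0\}.
\end{equation}

Now let $x\in W_1(u)$ and $d\in W_0(u)$. The Jordan identity reads
$$\{u,x,\{x,u,d\}\}=\{\{u,x,x\},u,d\}-\{x,\{x,u,u\},d\}+\{x,u,\{u,x,d\}\}.$$
The left-hand side and the first term on the right vanish because $u\perp d$. The last term vanishes by \eqref{eq vanishing}, since $\{u,x,d\}\in W_1(u)$. What remains is $\frac12\{x,x,d\}=0$, that is, $x\perp d$. As $W_2(u)\perp W_0(u)$ as well, we have $I\perp I'$, and so $W=I\osum I'$.

The space $I'$ is a subtriple by the Peirce rules. For $a,b,c\in I$, put $d=P_0(u)\{a,b,c\}$. The operator $L(d,d)$ vanishes on $I$, so the Jordan identity gives $0=L(d,d)\{a,b,c\}=\{d,d,d\}$. Hence $d=0$, and $I$ is a subtriple too. Two orthogonal subtriples whose sum is $W$ are ideals. Both are weak$^*$-closed, because $P_0(u)$ is weak$^*$-continuous.
\end{proof}

\section{Main results: stability of $M$-ideals in real JB$^*$-triples}

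Write
$$\sigma(K)=\frac{K-1}{3-K},\qquad\sigma_0=\sigma(\sqrt2)=\frac{2\sqrt2-1}{7}=0.261\ldots$$
The increasing function $\sigma$ is the inverse of $s\mapsto(1+3s)/(1+s)$. We begin with dual spaces, where the subspaces in question can be listed explicitly.

\begin{theorem}\label{t main dual}
Let $N$ be a weak$^*$-closed subspace of a real JBW$^*$-triple $W$. Then $\kappa(N)<\sqrt2$ if and only if there are weak$^*$-closed triple ideals $I,I'$ with $W=I\osum I'$, and a weak$^*$-continuous linear map $S:I\to I'$ with $\|S\|<\sigma_0$, such that
$$N=\{a+Sa:a\in I\}.$$
In this case $I$, $I'$ and $S$ are unique, and $\theta(N,I)=\|S\|=\sigma(\kappa(N))$.
\end{theorem}

\begin{proof}
Suppose that $\kappa(N)<\sqrt2$, and use the notation of Section~\ref{s peak}. Let $u$ be maximal in $\U_N$, and let $I,I'$ be the ideals of Proposition~\ref{p ideals}. By Proposition~\ref{p complement}, $W=N\oplus I'$. So $N$ is the graph of a linear map $S:I\to I'$.

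Let $y=a+Sa\in\B_N$. Since $a\perp Sa$, the tripotent $v=e_{1-\varepsilon}(Sa)\in I'$ satisfies $v\le e_{1-\varepsilon}(y)$. By Corollary~\ref{c clopen}$(a)$ and heredity, $v\in\U_N$. Propositions~\ref{p beta} and~\ref{p complement} force $v=0$, which means that $\|Sa\|\le1-\varepsilon$. By homogeneity,
$$\|Sa\|\le(1-\varepsilon)\max\{\|a\|,\|Sa\|\}\qquad(a\in I),$$
and hence $\|S\|\le1-\varepsilon$. Lemma~\ref{l graph}$(a)$ now gives $\theta(N,I)=\|S\|=\sigma(\kappa(N))<\sigma_0$. As $S$ is bounded and has weak$^*$-closed graph, it is weak$^*$-continuous on bounded sets, and therefore weak$^*$-continuous.

The converse follows from Lemma~\ref{l graph}$(a)$. Uniqueness follows from Lemma~\ref{l graph}$(b)$, since an $M$-projection is determined by its range.
\end{proof}

\begin{theorem}\label{t main}
Let $M$ be a closed subspace of a real JB$^*$-triple $E$. Then $\kappa(M)<\sqrt2$ if and only if $\theta(M,J)<\sigma_0$ for some triple ideal $J$ of $E$. In this case $J$ is the only triple ideal at gap less than $1$ from $M$, and
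$$\theta(M,J)=\frac{\kappa(M)-1}{3-\kappa(M)} .$$
\end{theorem}

\begin{proof}
The ``if'' part and the uniqueness follow from \eqref{eq formula} and \eqref{eq inclusion}. Suppose that $\kappa(M)<\sqrt2$. By Lemma~\ref{l bidual}, Theorem~\ref{t main dual} applies to $N=M^{\circ\circ}$ in $W=E^{**}$. Let $I,I',S$ be as in that theorem, and let $\Pi'$ be the $M$-projection onto $I'$, which is a triple homomorphism. Then $J=E\cap I$ is a triple ideal of $E$.

Let $x\in E$ and $f(s)=\max\{s-\|\Pi'x\|,0\}$. Then $f(x)\in E$ and $\Pi'f(x)=f(\Pi'x)=0$. So $f(x)\in J$, and
$$\dist(x,J)\le\|x-f(x)\|\le\|\Pi'x\|.$$
For $x\in M$ the last term is at most $\|S\|\|x\|$. Hence $\vartheta(N,J^{\circ\circ})=\vartheta(M,J)\le\|S\|<1$. Since $J^{\circ\circ}$ is an $M$-summand, Lemma~\ref{l graph}$(b)$ gives $I\subseteq J^{\circ\circ}$. The reverse inclusion holds because $I$ is weak$^*$-closed. Thus $I=J^{\circ\circ}$, and Lemma~\ref{l bidual} yields $\theta(M,J)=\theta(N,I)=\sigma(\kappa(M))$.
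\end{proof}

The case $\kappa(M)=1$ strengthens \cite[Theorem 5.2]{BNPS}. Since $M$-summands of dual spaces are weak$^*$-closed \cite[Theorem I.1.9]{HWW}, it also contains \cite[Theorem 5.1]{BNPS}.

\begin{corollary}\label{c semi}
A closed subspace of a real JB$^*$-triple has the two-ball property if and only if it is an $M$-ideal, and if and only if it is a triple ideal.
\end{corollary}

The lines $\R(1,s)$ in $\R\osum\R$ show that every value in $[1,\sqrt2)$ is a two-ball constant. At $\sqrt2$ the conclusion of Theorem~\ref{t main} fails completely.

\begin{proposition}\label{p sharp}
Let $M$ be a closed left ideal of a C$^*$-algebra $A$ which is not two-sided. Then $\kappa(M)=\sqrt2$, and $\theta(M,J)=1$ for every triple ideal $J$. Every noncommutative C$^*$-algebra contains such an $M$.
\end{proposition}

\begin{proof}
Write $W=A^{**}$ and $M^{\circ\circ}=Wp$, where $p$ is a non-central projection. For $x\in\B_W$ and $y\in\B_{Wp}$,
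$$\|x\pm y-xp\|^2=\|x(1-p)x^*+yy^*\|\le2,$$
so $\kappa(M)\le\sqrt2$. Suppose that $\theta(M,J)<1$, and write $J^{\circ\circ}=zW$ with $z$ a central projection. By Lemmas~\ref{l bidual} and~\ref{l graph}, multiplication by $z$ maps $Wp$ bijectively onto $zW$. Injectivity gives $(1-z)p=0$, and surjectivity gives $zp=z$. So $p=z$, a contradiction. Theorem~\ref{t main} now forces $\kappa(M)=\sqrt2$. For the last statement, take the left kernel of a pure state whose representation has dimension at least two.
\end{proof}

We turn to projections. For a bounded projection $P$ on a non-zero Banach space $X$, put
$$\mu(P)=\sup\{\|Px+(\Id-P)y\|:x,y\in\B_X\}.$$
Then $\mu(P)\ge1$, with equality exactly when $P$ is an $M$-projection.

\begin{theorem}\label{t projections}
Let $P$ be a projection on a real JB$^*$-triple $E$ with $K=\mu(P)<\sqrt2$. Then there is a unique $M$-projection $\Pi$ with $\|P-\Pi\|<1$. Its range and kernel are triple ideals, and
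\begin{equation}\label{eq projections}
\|P-\Pi\|\le\tfrac12\big(K-\sqrt{K(2-K)}\big).
\end{equation}
The estimate is optimal for every $K\in[1,\sqrt2)$, and the existence of $\Pi$ can fail for $K=\sqrt2$.
\end{theorem}

\begin{proof}
Put $M=PE$ and $M'=\ker P$. Taking $z=Px$ in \eqref{eq kappa} shows that $\kappa(M)\le K$, and similarly $\kappa(M')\le K$. By Theorem~\ref{t main} there are triple ideals $J,J'$ with $\theta(M,J)\le\sigma_0$ and $\theta(M',J')\le\sigma_0$. Note that $\|P\|,\|\Id-P\|\le K$ and $2K\sigma_0<1$.

If $x\in J\cap J'$, then $\|x\|\le\|Px\|+\|x-Px\|\le2K\sigma_0\|x\|$, so $x=0$. Therefore $J\perp J'$, and $J+J'$ is a closed $\ell_\infty$-sum. Every $x\in\B_E$ satisfies
$$\dist(x,J+J')\le\sigma_0(\|Px\|+\|x-Px\|)\le2K\sigma_0.$$
By Riesz's lemma, $E=J\osum J'$. Let $\Pi$ be the projection onto $J$.

By Lemma~\ref{l graph}, $M$ and $M'$ are the graphs of maps $S:J\to J'$ and $R:J'\to J$ with $\rho=\max\{\|R\|,\|S\|\}<1$. Put $G=(\Id-RS)^{-1}R$. Solving $a+a'=(c+Sc)+(Rc'+c')$ for $c\in J$ gives
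\begin{equation}\label{eq block}
\Pi P(a+a')=a+G(Sa-a')\qquad(a\in J,\ a'\in J').
\end{equation}
For $a\in\B_J$ and $a'\in\B_{J'}$ it follows that
$$\|a-2Ga'\|=\big\|\Pi\big(P(a+a')+(\Id-P)(a-a')\big)\big\|\le K.$$
Hence $\|G\|\le\beta=(K-1)/2$. From $R=(\Id-RS)G$ we get $\|R\|\le\beta(1+\rho^2)$. Exchanging $P$ with $\Id-P$ gives the same bound for $\|S\|$. Thus $\rho\le\beta(1+\rho^2)$. Together with $\rho<1$, this implies $\beta\rho\le\frac12(1-\sqrt{1-4\beta^2})$.

By \eqref{eq block}, $\|\Pi(P-\Pi)\|\le\beta(1+\rho)$. By symmetry the same bound holds for $(\Id-\Pi)(P-\Pi)$. So $\|P-\Pi\|\le\beta+\beta\rho$, which gives \eqref{eq projections}. Uniqueness follows from \eqref{eq inclusion}, because $\theta(PE,\Pi_1E)\le\|P-\Pi_1\|$ for every projection $\Pi_1$.

For optimality, take $E=\R\osum\R$, $\Pi(s,t)=(s,0)$ and
$$P=\frac1{1+\rho^2}\begin{pmatrix}1&\rho\\ \rho&\rho^2\end{pmatrix}\qquad(0\le\rho<1).$$
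Then $\mu(P)=(1+\rho)^2/(1+\rho^2)$, which takes every value in $[1,2)$, and $\|P-\Pi\|=\rho(1+\rho)/(1+\rho^2)$. This is equality in \eqref{eq projections}. Finally, let $p$ be a non-central projection in a unital C$^*$-algebra and let $Px=xp$. The proof of Proposition~\ref{p sharp} shows that $\mu(P)\le\sqrt2$, and that $P$ is at distance at least $1$ from every $M$-projection.
\end{proof}

Our last results concern isomorphisms with small bound. No compatibility with the products, with complex scalars or with matrix norms is assumed.

\begin{theorem}\label{t AC}
Let $T:X\to F$ be a real linear isomorphism from a Banach space onto a real JB$^*$-triple, with $K=\|T\|\|T^{-1}\|<\sqrt2$. For every $M$-ideal $J$ of $X$ there is a unique triple ideal $\Phi(J)$ of $F$ with $\theta(TJ,\Phi(J))<1$, and this gap is at most $(K-1)/(3-K)$. If $X$ is also a real JB$^*$-triple, then $\Phi$ is an order isomorphism between the lattices of triple ideals of $X$ and $F$.
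\end{theorem}

\begin{proof}
By the definitions, $\kappa(TJ)\le K\kappa(J)=K$, so Theorem~\ref{t main} gives the first assertion. If $J_1\subseteq J_2$, then $\vartheta(TJ_1,\Phi(J_2))<1$, and \eqref{eq inclusion} gives $\Phi(J_1)\subseteq\Phi(J_2)$.

Suppose that $X$ is a real JB$^*$-triple, and let $\Psi$ be the order preserving map associated with $T^{-1}$. We have
$$\theta(T^{-1}\Phi(J),J)\le K\,\theta(\Phi(J),TJ)\le K\sigma_0<1.$$
By uniqueness, $\Psi(\Phi(J))=J$. In the same way $\Phi\Psi$ is the identity.
\end{proof}

\begin{corollary}\label{c prim}
Two C$^*$-algebras at Banach--Mazur distance less than $\sqrt2$ have isomorphic lattices of closed ideals and homeomorphic primitive spectra. In particular, if one of them is simple, then so is the other.
\end{corollary}

\begin{proof}
Let $T:A\to B$ be an isomorphism with $\|T\|\|T^{-1}\|<\sqrt2$. Let $\Phi$ and $\widetilde\Phi$ be the lattice isomorphisms given by Theorem~\ref{t AC} for $T$ and $T^{**}$. By symmetry and the definition of the hull-kernel topology, it suffices to show that $\Phi$ sends primitive ideals to primitive ideals.

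By Lemma~\ref{l bidual} and uniqueness, $\widetilde\Phi(J^{\circ\circ})=\Phi(J)^{\circ\circ}$. By Theorem~\ref{t main dual}, $\widetilde\Phi$ and its inverse preserve weak$^*$-closed ideals. So $\widetilde\Phi$ induces an isomorphism $z\mapsto z'$ between the Boolean algebras of central projections of $A^{**}$ and $B^{**}$.

An ideal $J$ of $A$ is primitive exactly when it is the largest closed ideal with $J^{\circ\circ}\subseteq(1-z)A^{**}$, for some minimal central projection $z$ such that $zA^{**}$ is a type I factor. In that case $z'$ is minimal, and $\Phi(J)$ is the largest closed ideal whose bipolar lies in $(1-z')B^{**}$. By Lemma~\ref{l graph}$(a)$, the map $x\mapsto z'T^{**}x$ is a weak$^*$-continuous real linear isomorphism of $zA^{**}$ onto $z'B^{**}$. So these two factors have isomorphic preduals. A factor is of type I if and only if its predual has the Radon--Nikod\'ym property \cite{Chu81}, which is an invariant of real linear isomorphisms. Hence $z'B^{**}$ is of type I, and $\Phi(J)$ is primitive.
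\end{proof}

\begin{remark}
The constant $\sqrt2$ in Theorem~\ref{t AC} and Corollary~\ref{c prim} is optimal, even for separable type I C$^*$-algebras. Let $\mathcal K$ be the algebra of compact operators on $\ell_2$, and let $s_1,s_2$ be isometries with $s_1s_1^*+s_2s_2^*=1$. The bijection $x\mapsto(xs_1,xs_2)$ from $\mathcal K$ onto $\mathcal K\osum\mathcal K$ satisfies
$$\max_j\|xs_j\|\le\|x\|\le\sqrt2\,\max_j\|xs_j\|.$$
The first algebra is simple and the second is not. Their Banach--Mazur distance is therefore exactly $\sqrt2$. The same argument gives the distance $\sqrt2$ between the Cuntz algebra $\mathcal O_2$ and $\mathcal O_2\osum\mathcal O_2$.
\end{remark}

\end{document}
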